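\documentclass{amsart}

\title{The class $\beta_{p^n/p^n}^p$ is divisible by $\beta_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sma}{\wedge}
\newcommand{\xto}{\xrightarrow}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\begin{abstract}
We prove that $\beta_{p^n/p^n}^p$ is divisible by $\beta_1$ in the Adams-Novikov $E_2$-term, for every odd prime $p$ and every $n$. We deduce that the Toda differential $d_{2p-1}$ vanishes on $\beta_{p^n/j}$ for all $j < p^n$. In particular the first obstruction to the survival of $h_0 h_n$ in the Adams spectral sequence is always zero.
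\end{abstract}

\maketitle

\section{Introduction}
At an odd prime, all but finitely many of the permanent cycles on the $2$-line of the Adams spectral sequence must come from two families, the Kervaire classes $b_n$ and the products $h_0 h_n$ \cite[Section 9]{MRW77}. Ravenel \cite{Ra78} settled the first family for $p \geq 5$, and a solution at $p = 3$ was recently announced in \cite{OAI}. The second family is still open. Cohen and Goerss \cite{CG84} gave an argument that it survives, but Minami found an error in it; see \cite{HK99}.

The class $h_0 h_{n+1}$ lifts to $\beta_{p^n/p^n-1}$ in the Adams-Novikov spectral sequence (ANSS), where the first possible differential is $d_{2p-1}$. The neighbouring class $\beta_{p^n/p^n}$ does support such a differential for $p \geq 5$ and $n \geq 1$, essentially with target $\alpha_1 \beta_{p^{n-1}/p^{n-1}}^p$ \cite{To68, Ra78}. The corresponding target for $\beta_{p^n/p^n-1}$ is $\alpha_2 \beta_{p^{n-1}/p^{n-1}}^p$. So one would like to know whether these products vanish, or whether $h_0 h_n$ dies for the same reason as $b_n$. With $q = 2p-2$, the answer is as follows.

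\begin{theorem} \label{t:main}
Let $p$ be an odd prime. For every $n \geq 0$ there is a class
\[
 z_n \in \Ext_{BP_*BP}^{2p-2,\, q(p^{n+2}-p)}(BP_*, BP_*) \qquad \text{with} \qquad \beta_{p^n/p^n}^p = \beta_1 z_n .
\]
In particular $\alpha_2 \beta_{p^n/p^n}^p = 0$.

For every $n \geq 1$ and $1 \leq j < p^n$ we have $d_{2p-1}(\beta_{p^n/j}) = 0$. Consequently $\beta_{p^n/j}$ survives to the $E_{4p-3}$-page of the ANSS, and $h_0 h_{n+1}$ survives to the $E_{4p-3}$-page of the Adams spectral sequence.
\end{theorem}

By Ravenel's theorem the range $j < p^n$ is best possible for $p \geq 5$. We do not prove that $h_0 h_n$ is a permanent cycle, since our argument says nothing about $d_{4p-3}$ or longer differentials.

The earlier results that we know of concern small $n$ or small $j$. For $p \geq 5$, Oka \cite{Ok75} showed that $\beta_{p/p-1}$ is a permanent cycle, and Hong and Wang \cite{HW} showed the same for $\beta_{p^2/p^2-1}$. These give $h_0 h_2$ and $h_0 h_3$. Oka also realized $\beta_{p^n/j}$ for $j \leq 2^{n-1}(p-1)$, and Ravenel found the relation $\beta_{5/5}^5 = \beta_1 x_{952}$ at $p = 5$. See the introduction of \cite{HW} for both of these.

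As we recall it, a later version of \cite{HW} proves that $\beta_1$ divides $\beta_{p/p}^p$, proposes the differential above, and predicts that $\beta_1$ divides $\beta_{p^n/p^n}^p$ for $n < p-1$. It then conjectures that $\alpha_2 \beta_{p^n/p^n}^p \neq 0$ for $n \geq p-1$, which would rule out all but finitely many of the $\beta_{p^n/p^n-1}$. Theorem \ref{t:main} confirms the prediction and disproves the conjecture. We quote that version from memory, and none of our proofs depend on it.

\subsection{Proof strategy}
We work mod $p$, where $\beta_{p^i/p^i}$ reduces to the $p$-fold Massey product $b_i = \langle h_i, \ldots, h_i \rangle$. A classical juggling argument (see \cite{To68} and \cite[Section 7.6]{Ra04}) rewrites a suitable product $b_i z$ as $h_i \langle h_i, \ldots, h_i, z \rangle$. We prove a version of this, Proposition \ref{p:juggle}, which uses a relation between $h_i$ and $b_{i-1}$ to rewrite $b_i z$ as a multiple of $b_{i-1}$.

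To get from $b_n$ to $b_0$ we have to juggle $n$ times, and each step needs nullhomotopies supplied by the one before. We keep track of them with a single filtered comodule, built from the logarithm of the universal $p$-typical formal group law. The juggling then becomes a sequence of maps between $(p-1)$-st symmetric powers. The degree of the symmetric power does not grow with $n$, and this is why the argument works for all $n$.

For the second part of Theorem \ref{t:main} we restrict the possible values of $d_{2p-1}$ using the free $\mathbb{E}_2$-algebra on $\alpha_1$. This use of double loop spaces goes back to Mahowald \cite{Mah77} and R.~Cohen \cite{Co81}; see also \cite{HK99}. We apply it to the filtered sphere, much as Burklund and Xu \cite{BX} use power operations to study $h_j^2$ at $p = 2$.

\subsection{AI assistance}
This paper, including the proofs, was written by an AI model. No computer calculations were used.

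\section{Background}
Apart from the packaging, the material in this section is standard. Our conventions for $BP$ are those of \cite{Ra04}.

\begin{notation}
Let $R = BP_*$, with the Hazewinkel generators, and let $\Gamma = BP_* BP$. For a comodule $N$ we write $H^{s,w}(N) = \Ext_\Gamma^{s,qw}(R,N)$, and we call $w$ the weight. The connecting homomorphism $\delta : H^s(R/p) \to H^{s+1}(R)$ is $H^*(R)$-linear, and $\alpha_2 = \delta(v_1^2)$.

Let $h_i = [t_1^{p^i}] \in H^{1,p^i}(R/p)$, and let $b_i \in H^{2,p^{i+1}}(R/p)$ be the reduction of $\delta(h_{i+1})$. Up to sign, $b_i$ is represented by
\begin{equation} \label{eq:b}
 \sum_{r=1}^{p-1} \frac{1}{p}\binom{p}{r}\, t^r | t^{p-r}, \qquad t = t_1^{p^i}.
\end{equation}
For $1 \leq j \leq p^n$ we define $\beta_{p^n/j} \in H^2(R)$ as the image of $v_2^{p^n} \in H^0(R/(p,v_1^j))$ under the two connecting homomorphisms. (For large $j$ the generator chosen in \cite{MRW77} differs from this one by another $\beta$-element.) The symbol $\doteq$ means that the two sides differ by a nonzero scalar.
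\end{notation}

\begin{lemma} \label{l:relations}
We have $\beta_{p^n/j} = \delta(v_1^{p^n-j} h_{n+1})$. In particular $\beta_{p^n/p^n}$ reduces to $b_n$. Moreover,
\[
 v_1^2 b_0 = 0 \qquad \text{and} \qquad v_1 h_0 b_0 = 0
\]
in $H^*(R/p)$.
\end{lemma}

\begin{proof}
Mod $p$ we have $\eta_R(v_2) = v_2 + v_1 t_1^p - v_1^p t_1$. Taking $p^i$-th powers gives $v_1^{p^i} h_{i+1} = v_1^{p^{i+1}} h_i$ for all $i \geq 0$, and also
\[
 \beta_{p^n/j} = \delta\big(v_1^{p^n-j} h_{n+1} - v_1^{p^{n+1}-j} h_n\big).
\]
Using the first relation $n$ times, we can rewrite $v_1^{p^{n+1}-j} h_n$ as $v_1^m h_0$ for some $m$. This is the reduction of the integral cocycle $((v_1 + pt_1)^{m+1} - v_1^{m+1})/(p(m+1))$, so $\delta$ kills it.

The coproduct on $t_2$ gives $v_1 b_0 = \pm h_0 h_1$. The last two relations follow from this, together with $v_1 h_1 = v_1^p h_0$ and $h_0^2 = 0$.
\end{proof}

Let $\cD$ be the derived category of evenly graded $\Gamma$-comodules, which we take to be the limit of the derived $\infty$-categories of graded modules over the cosimplicial ring $\Gamma^{\otimes_R \bullet}$. Define $\cC$ in the same way from $(R/p, \Gamma/p)$, and write $\one = R/p$ for its unit. Both categories are stable and symmetric monoidal, with the comodules as the heart. Derived reduction mod $p$ is an exact symmetric monoidal functor $\cD \to \cC$, left adjoint to the forgetful functor.

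For $V$ in $\cC$ we write $H^s(V) = [\one, \Sigma^s V]$. When $V$ is a comodule this is the cohomology of the cobar complex. All maps are homogeneous, but we omit shifts of the internal degree from the notation. These shifts are even, so they introduce no signs.

For $k < p$ we let $\Sym^k V = (V^{\otimes k})_{h\Sigma_k}$. This is a retract of $V^{\otimes k}$, and it is the usual symmetric power when $V$ is a comodule which is free over $R/p$. There is a natural multiplication $\Sym^{k-1} V \otimes V \to \Sym^k V$ and a natural transfer in the other direction.

\begin{lemma} \label{l:sym}
Let $A \to B \to L$ be a cofiber sequence in $\cC$ and let $1 \leq k < p$.
\begin{enumerate}
\item If $L = \one$ there is a cofiber sequence
\[
 \Sym^k A \to \Sym^k B \to \Sym^{k-1} B \otimes L \to \Sigma \Sym^k A,
\]
where the second map is the transfer followed by $B \to L$.
\item If $L$ is an odd suspension of $\one$ there is a cofiber sequence
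\[
 \Sym^{k-1} A \otimes \Sigma^{-1} L \to \Sym^k A \to \Sym^k B \to \Sym^{k-1} A \otimes L,
\]
where the first map is $\Sigma^{-1} L \to A$ followed by the multiplication.
\end{enumerate}
Each is natural for maps between cofiber sequences of the given type.
\end{lemma}

\begin{proof}
The transfer and the multiplication give two squares
\[ \xymatrix@C=1.2em{
 \Sym^k A \ar[r] \ar[d] & \Sym^k B \ar[d] & \Sym^{k-1} A \otimes A \ar[r] \ar[d] & \Sym^{k-1} A \otimes B \ar[d] \\
 \Sym^{k-1} B \otimes A \ar[r] & \Sym^{k-1} B \otimes B & \Sym^k A \ar[r] & \Sym^k B
}\]
which are functorial in the arrow $A \to B$. It suffices to show that the first is a pushout in case (1) and that the second is a pushout in case (2).

The two-step filtration $A \to B$ induces a finite filtration on each corner. Passing to the associated graded, we may assume that $B = A \oplus L$. The cofiber of $\Sym^k A \to \Sym^k B$ is then
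\[
 \bigoplus_{r=1}^{k} \Sym^{k-r} A \otimes \Sym^r L.
\]
In case (1) we have $\Sym^r L = L^{\otimes r}$, and the map of horizontal cofibers is multiplication by the unit $r$ on the $r$-th summand. In case (2) we have $\Sym^r L = 0$ for $2 \leq r < p$, and the map of horizontal cofibers is the identity of the remaining summand.
\end{proof}

We also need a multiplicative model for the ANSS. Let
\[
 F^m = \mathrm{Tot}\big(\tau_{\geq 2m} MU_{(p)}^{\sma \bullet + 1}\big), \qquad m \in \bZ,
\]
as in \cite{GIKR22}. This is an $\mathbb{E}_\infty$-algebra in filtered spectra, with $F^0$ the $p$-local sphere and $\pi_k \gr^m F = \Ext_\Gamma^{2m-k,2m}(R,R)$. By d\'ecalage \cite[Section 6]{Le15} its spectral sequence is the ANSS from $E_2$ onwards, with $d_{2r+1}$ raising $m$ by $r$. We have $\gr^0 F = H\bZ_{(p)}$, and $\gr^m F = 0$ unless $p-1$ divides $m$. So the first two possible differentials are $d_{2p-1}$ and $d_{4p-3}$.

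Let $M$ be the mod $p$ Moore spectrum. The homotopy of $MU_{(p)}^{\sma \bullet+1}$ is even and torsion free, so $F \sma M$ gives the ANSS for $M$. The pinch map $F \sma M \to \Sigma F$ induces $\pm\delta$, so $\delta$ commutes with differentials up to sign. Multiplication by $v_1$ also commutes with differentials, because it is induced by the Adams self map of $M$.

Finally, $\gr F \sma M = \gr F \otimes_{H\bZ_{(p)}} H\bF_p$ is the totalization of a cosimplicial commutative graded $\bF_p$-algebra. Its power operations are the Steenrod operations on $H^*(R/p)$ \cite{Ma70}, \cite[Section A1.5]{Ra04}. We need only one of them. On a class of cohomological degree $1$ and homotopy degree $2k-1$, the operation $Q^k$ is the Steenrod operation $P^0$ up to a unit, and $P^0 [t] = [t^p]$. In particular it takes $h_i$ to a unit multiple of $h_{i+1}$.

\section{Some Adams-Novikov spectral sequence calculations}
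\begin{prop} \label{p:tower}
For every $m \geq 1$ there are objects $V_1, \ldots, V_{m+1}$ of $\cC$, maps $\pi_i : V_i \to \one$, and cofiber sequences
\[
 V_i \to V_{i+1} \to \one \oplus \Sigma^{-1} \one \xto{(\xi_i, \zeta_i)} \Sigma V_i, \qquad 1 \leq i \leq m,
\]
such that the first component of the middle map is $\pi_{i+1}$, and such that
\[
 \pi_i \xi_i = \pm h_i \qquad \text{and} \qquad \pi_i \zeta_i = \pm b_{i-1}.
\]
\end{prop}

The comodule in the following proof is a truncation of the module of quasi-logarithms used in Dieudonn\'e theory; compare \cite{Ka81}.

\begin{proof}
Let $G$ be the formal group law over $R$ and let $\ell(x) = \sum \ell_k x^{p^k}$ be its logarithm. Thus $\ell_0 = 1$ and
\begin{equation} \label{eq:Haz}
 p \ell_k = \sum_{0 \leq r < k} \ell_r v_{k-r}^{p^r}.
\end{equation}
Put $N = p^{m+1}$. The ring $R[x]/(x^{N+1}) = BP^*(\mathbb{C}P^N)$ is a comodule. If we identify $\Gamma \otimes_R R[x]$ with $\Gamma[x]$, then for $f = \sum c_k x^k$ we have
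\[
 1 \otimes f = \sum \eta_R(c_k) x^k \qquad \text{and} \qquad \psi(f) = \sum \eta_L(c_k) \theta(x)^k,
\]
where $\theta(x) = x + t_1 x^p + \cdots$ is the universal strict isomorphism.

Let $K = (R \otimes \bQ)/R$ and define
\[
 \partial : x^2 K[x]/(x^{N+1}) \to K[x,y]/(x,y)^{N+1}, \qquad \partial f = f(G(x,y)) - f(x) - f(y).
\]
This is a map of comodules, because it is induced by the multiplication and the two projections $\mathbb{C}P^\infty \times \mathbb{C}P^\infty \to \mathbb{C}P^\infty$. Let $X$ be its kernel, and let $X_i \subset X$ be the subcomodule of elements with no terms of degree less than $p^i$.

Suppose $f \in X$ has leading term $c x^k$ with $c \neq 0$. The degree $k$ part of $\partial f$ is $c((x+y)^k - x^k - y^k)$, so $c$ is killed by $\binom{k}{r}$ for all $0 < r < k$. Hence $k$ is a power of $p$ and $pc = 0$. So $X = X_1$, and the coefficient of $x^{p^i}$ embeds $X_i/X_{i+1}$ in $p^{-1}R/R$.

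For $1 \leq i \leq m+1$ let $f_i = \partial \ell/\partial v_i$. Differentiating $\ell(G(x,y)) = \ell(x) + \ell(y)$ with respect to $v_i$ gives
\[
 f_i(G(x,y)) - f_i(x) - f_i(y) = - \ell'(G(x,y)) \, \frac{\partial G}{\partial v_i}(x,y).
\]
The right hand side has coefficients in $R$, because $\ell'$ does. So $f_i$ defines an element of $X$. From \eqref{eq:Haz} we compute
\[
 f_i = \frac{x^{p^i}}{p} + c_i x^{p^{i+1}} + \cdots, \qquad c_i = \frac{v_1 v_i^{p-1}}{p} + \frac{v_1^{p^i}}{p^2}.
\]
It follows that $X_i/X_{i+1} \cong R/p$, generated by the primitive element $f_i$.

Next we find the image of $f_i$, for $i \leq m$, under the connecting homomorphism of
\begin{equation} \label{eq:ses}
 0 \to R/p \xto{f_{i+1}} X/X_{i+2} \to X/X_{i+1} \to 0.
\end{equation}
We can read it off from the coefficient of $x^{p^{i+1}}$ in $\psi(f_i) - 1 \otimes f_i$. Since $\theta(x)^{p^i} \equiv x^{p^i} + t_1^{p^i} x^{p^{i+1}} + \cdots$ mod $p$, this coefficient is
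\[
 \frac{t_1^{p^i}}{p} + \eta_L(c_i) - \eta_R(c_i) \in (\Gamma \otimes \bQ)/\Gamma.
\]
We have $\eta_R(v_1^{p^i}) \equiv v_1^{p^i}$ mod $p^2$ because $i \geq 1$, so the second term of $c_i$ contributes nothing. The first term changes $t_1^{p^i}$ by the coboundary of $v_1 v_i^{p-1}$. Hence the composite
\begin{equation} \label{eq:conn}
 R \xto{f_i} X/X_{i+1} \to \Sigma R/p
\end{equation}
in $\cD$ is $\pm h_i$.

Now we reduce mod $p$. The derived reduction of $R/p$ splits as $\one \oplus \Sigma \one$. The projection to the first summand is the counit of the adjunction, and the projection to the second is the reduction of the connecting map $R/p \to \Sigma R$. With this splitting, the quotient map $R \to R/p$ reduces to the inclusion of the first summand. A class $z : R \to \Sigma R/p$ reduces to the map $\one \to \Sigma \one \oplus \Sigma^2 \one$ whose components are, up to sign, $z$ and the reduction of $\delta(z)$. In particular \eqref{eq:conn} reduces to $(\pm h_i, \pm b_{i-1})$.

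The derived reduction of $X/X_{i+1}$ is built from finitely many shifts of $\one$, so it is dualizable. Let $V_i$ be its dual, and let $\pi_i$ be dual to the reduction of $f_i : R \to X/X_{i+1}$. Reducing and dualizing \eqref{eq:ses} gives a cofiber sequence with the required properties.
\end{proof}

The next result is the juggling step.

\begin{prop} \label{p:juggle}
Let
\[
 A \to V \to \one \oplus \Sigma^{-1} \one \xto{(\xi, \zeta)} \Sigma A
\]
be a cofiber sequence in $\cC$, and let $\pi' : V \to \one$ be the first component of the middle map. Suppose $\pi : A \to \one$ satisfies $\pi \xi = \pm h_i$, and put $c = \pi \zeta \in H^2(\one)$. Then there is a map $T : \Sym^{p-1} V \to \Sym^{p-1} A$ such that
\[
 b_i \circ \Sym^{p-1}(\pi') \doteq c \circ \Sym^{p-1}(\pi) \circ T
\]
as maps $\Sym^{p-1} V \to \Sigma^2 \one$.
\end{prop}

\begin{proof}
Let $U$ be the fiber of $V \to \Sigma^{-1} \one$. We have cofiber sequences $U \to V \to \Sigma^{-1} \one$ and $A \to U \to \one$. By parts (2) and (1) of Lemma \ref{l:sym} they give maps
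\[
 \Sym^{p-1} V \xto{\rho} \Sigma^{-1} \Sym^{p-2} U \xto{\epsilon'} \Sym^{p-1} A,
\]
and we define $T = \epsilon' \rho$.

Pushing out $A \to U \to V$ along $\pi$ does not change the cofibers, and $\pi'$ factors through the pushout. Since $T$ is natural, we may assume that $A = \one$ and that $\pi$ is the identity. Then $U$ is the extension classified by $\pm h_i$. This is a comodule with a basis $e$, $a$ over $R/p$, where $e$ is primitive and
\[
 \psi(a) = 1 \otimes a + t \otimes e, \qquad t = t_1^{p^i}.
\]

Because $V$ is the fiber of $(\xi, c)$, there is a map of cofiber sequences
\[ \xymatrix{
 U \ar[r] \ar@{=}[d] & V \ar[r] \ar[d]^{\pi'} & \Sigma^{-1} \one \ar[d]^{-c} \\
 U \ar[r] & \one \ar[r]^-{\xi} & \Sigma \one.
}\]
Both rows end in an odd suspension of $\one$, so Lemma \ref{l:sym}(2) applies to both. For the top row it gives $\rho$. For the bottom row it gives, up to sign, the connecting map $\epsilon : \one \to \Sigma \Sym^{p-2} U$ of the short exact sequence
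\begin{equation} \label{eq:ses1}
 0 \to \Sym^{p-2} U \xto{e} \Sym^{p-1} U \to \one \to 0.
\end{equation}
By naturality $\epsilon \circ \Sym^{p-1}(\pi') = \pm c \cdot \rho$. Multiplication by $c$ commutes with $\epsilon'$, so
\[
 \epsilon' \epsilon \circ \Sym^{p-1}(\pi') = \pm c \circ T.
\]

It remains to check that $\epsilon' \epsilon \doteq b_i$. By Lemma \ref{l:sym}(1), $\epsilon'$ is the connecting map of
\begin{equation} \label{eq:ses2}
 0 \to \one \xto{e^{p-1}} \Sym^{p-1} U \xto{\partial/\partial a} \Sym^{p-2} U \to 0.
\end{equation}
We compute in the cobar complex and omit powers of $e$. In \eqref{eq:ses1} the generator of $\one$ lifts to $a^{p-1}$, so $\epsilon$ is represented up to sign by
\[
 \sum_{r=1}^{p-1} \binom{p-1}{r}\, t^r \otimes a^{p-1-r}.
\]
In \eqref{eq:ses2} this cocycle lifts to $\sum_{r=1}^{p-1} \frac{1}{p}\binom{p}{r}\, t^r \otimes a^{p-r}$. The coboundary of the lift takes values in $\one$, so we can compute it by discarding all terms involving $a$. What remains is the cocycle \eqref{eq:b}, up to sign.
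\end{proof}

\begin{theorem} \label{t:divisible}
For every $n \geq 0$ there is a class $w_n \in H^{2p-3,\, p^{n+2}-p}(R/p)$ with
\[
 h_{n+1} b_n^{p-1} = b_0 w_n \qquad \text{and} \qquad \beta_{p^n/p^n}^p = \beta_1 \delta(w_n).
\]
In particular both $h_{n+1} b_n^{p-1}$ and $b_n^p$ are divisible by $b_0$ in $H^*(R/p)$.
\end{theorem}

\begin{proof}
Take $m = n+1$ in Proposition \ref{p:tower}. For $1 \leq i \leq n$, Proposition \ref{p:juggle} gives a map $T_i : \Sym^{p-1} V_{i+1} \to \Sym^{p-1} V_i$ with
\[
 b_i \circ \Sym^{p-1}(\pi_{i+1}) \doteq b_{i-1} \circ \Sym^{p-1}(\pi_i) \circ T_i.
\]
Combining these we get
\begin{equation} \label{eq:iterate}
 b_n \circ \Sym^{p-1}(\pi_{n+1}) \doteq b_0 \circ \Sym^{p-1}(\pi_1) \circ T_1 \circ \cdots \circ T_n.
\end{equation}

The classes $\xi_{n+1} \in H^1(V_{n+1})$ and $\zeta_{n+1} \in H^2(V_{n+1})$ have a product
\[
 \xi_{n+1} \zeta_{n+1}^{p-2} \in H^{2p-3}(\Sym^{p-1} V_{n+1}),
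\]
which $\Sym^{p-1}(\pi_{n+1})$ sends to $\pm h_{n+1} b_n^{p-2}$. Evaluating \eqref{eq:iterate} on this product shows that $h_{n+1} b_n^{p-1} = b_0 w_n$ for some $w_n$. The left hand side has weight $p^{n+2}$ and $b_0$ has weight $p$, which determines the weight of $w_n$.

Now apply $\delta$. By Lemma \ref{l:relations}, $b_n$ and $b_0$ are the reductions of $\beta_{p^n/p^n} = \delta(h_{n+1})$ and $\beta_1$. Since $\delta$ is $H^*(R)$-linear we obtain $\beta_{p^n/p^n}^p = \beta_1 \delta(w_n)$. Reducing mod $p$ shows that $b_0$ divides $b_n^p$.
\end{proof}

Next we turn to the differential. We will not need its exact value.

\begin{prop} \label{p:diff}
Let $n \geq 2$. In the ANSS for $M$, the class $d_{2p-1}(h_n)$ is an $\bF_p$-linear combination of $v_1 b_{n-2}^p$ and $h_0 h_{n-1} b_{n-2}^{p-1}$.
\end{prop}

\begin{proof}
Since $F^0/F^{p-1} = H\bZ_{(p)}$, the element $\alpha_1$ lifts to a map $S^{q-1} \to F^{p-1}$. This extends to a map of filtered $\mathbb{E}_2$-algebras from the free $\mathbb{E}_2$-algebra on $S^{q-1}$, placed in filtration $p-1$, to $F$. The free algebra is the wedge of the Snaith summands $D_k$ of $\Omega^2 S^{q+1}$, with $D_k$ in filtration $k(p-1)$. By F.~Cohen's calculation \cite[Part III]{CLM76} its mod $p$ homology is
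\[
 \Lambda(x_0, x_1, \ldots) \otimes \bF_p[y_1, y_2, \ldots].
\]
Here $x_i$ and $y_i$ have weight $p^i$, meaning that they lie in $H_* D_{p^i}$, and their degrees are $qp^i - 1$ and $qp^i - 2$. The class $y_i$ is the Bockstein of $x_i$. The class $x_{i+1}$ is obtained from $x_i$ by the top $\mathbb{E}_2$-operation, which in an $\mathbb{E}_\infty$-algebra is $Q^{qp^i/2}$.

Passing to the associated graded mod $p$ gives a ring map $g$ from this homology to $H^*(R/p)$. It commutes with the operations and with the Bockstein, and $g(x_0) \doteq h_0$. So by the last paragraph of Section 2 we have
\[
 g(x_i) \doteq h_i \qquad \text{and} \qquad g(y_i) \doteq b_{i-1}.
\]

Put $D = D_{p^n}$ and $m = (p-1)p^n$. The map $D \to F^m$ extends to a map of $F$-modules, and after smashing with $M$ we get a map of filtered spectra
\[
 F^{* - m} \sma D \sma M \to F^* \sma M.
\]
The $E_2$-term of the source is $H^*(R/p) \otimes H_*(D;\bF_p)$, and the induced map is $\gamma \otimes u \mapsto \gamma\, g(u)$. By sparseness $E_2 = E_{2p-1}$ on both sides. The weight $1$ part of $H^*(R/p)$ is spanned by $v_1$ and $h_0$, of homotopy degree $q$ and $q-1$. Hence in the source
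\begin{equation} \label{eq:dx}
 d_{2p-1}(1 \otimes x_n) \in \big(v_1 \otimes H_{qp^n-2p}(D;\bF_p)\big) \oplus \big(h_0 \otimes H_{qp^n-2p+1}(D;\bF_p)\big).
\end{equation}

A monomial of weight $p^n$ with $r$ exterior factors and $s$ polynomial factors has degree $qp^n - r - 2s$. Suppose that $r + 2s$ is $2p-1$ or $2p$. Then there is more than one factor, so the number of factors of the smallest weight $p^i$ is a multiple of $p$. At most one of them is exterior, so any $p$ of them already contribute at least $2p-1$ to $r + 2s$. It follows that there are exactly $p$ of them, and at most one other factor. One other factor is impossible, since a sum of two powers of $p$ is even. So $i = n-1$ and the monomial is $y_{n-1}^p$ or $x_{n-1} y_{n-1}^{p-1}$.

The result follows by applying the map of spectral sequences to \eqref{eq:dx}.
\end{proof}

\begin{theorem} \label{t:nodiff}
For $n \geq 1$ and $1 \leq j < p^n$ we have $d_{2p-1}(\beta_{p^n/j}) = 0$ in the ANSS for the sphere.
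\end{theorem}

\begin{proof}
By Proposition \ref{p:diff} and Theorem \ref{t:divisible}, the class $d_{2p-1}(h_{n+1})$ lies in the ideal of $H^*(R/p)$ generated by $v_1 b_0$ and $h_0 b_0$. By Lemma \ref{l:relations} this ideal is killed by $v_1$. Since $p^n - j \geq 1$, we get
\[
 d_{2p-1}(\beta_{p^n/j}) = \pm \delta\big(v_1^{p^n-j} \, d_{2p-1}(h_{n+1})\big) = 0. \qedhere
\]
\end{proof}

\begin{remark}
If $p > k+1$, the $E(k)$-based ANSS for the $E(k)$-local sphere vanishes above filtration $k^2+k$ \cite[Theorem 5.1]{HS99}. The next possible differential on $\beta_{p^n/j}$ lands in filtration $4p-1$. So for $p \geq 5$ and $k^2 + k \leq 4p-2$, every $\beta_{p^n/j}$ with $j < p^n$ maps to a permanent cycle in the $E(k)$-local sphere. Sparseness alone gives this only for $k^2 + k \leq 2p$.
\end{remark}

We can now finish the proof of Theorem \ref{t:main}. For the first part we take $z_n = \delta(w_n)$ in Theorem \ref{t:divisible}, and note that $\alpha_2 \beta_1 = \delta(v_1^2 b_0) = 0$ by Lemma \ref{l:relations}.

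For the second part, Theorem \ref{t:nodiff} and sparseness show that $d_r(\beta_{p^n/j}) = 0$ for all $r < 4p-3$. The map $BP \to H\bF_p$ induces a map from the ANSS to the Adams spectral sequence. The class $\beta_{p^n/p^n-1} = \delta(v_1 h_{n+1})$ is represented by $\pm t_1 | t_1^{p^{n+1}}$ plus a multiple of $v_1$, so it maps to $\pm h_0 h_{n+1}$. Hence $d_r(h_0 h_{n+1}) = 0$ for $r < 4p-3$ as well. Finally, a class in filtration $2$ and positive stem cannot be a boundary in either spectral sequence, so all of these classes survive to $E_{4p-3}$.

\begin{thebibliography}{99}

\bibitem{BX}
Robert Burklund and Zhouli Xu.
\newblock The {A}dams differentials on the classes $h_j^3$.
\newblock arXiv:2302.11869, 2023.

\bibitem{CLM76}
Frederick~R. Cohen, Thomas~J. Lada, and J.~Peter May.
\newblock {\em The homology of iterated loop spaces}, volume 533 of {\em Lecture Notes in Mathematics}.
\newblock Springer, 1976.

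\bibitem{Co81}
Ralph~L. Cohen.
\newblock Odd primary infinite families in stable homotopy theory.
\newblock {\em Mem. Amer. Math. Soc.}, 30(242), 1981.

\bibitem{CG84}
Ralph~L. Cohen and Paul Goerss.
\newblock Secondary cohomology operations that detect homotopy classes.
\newblock {\em Topology}, 23:177--194, 1984.

\bibitem{GIKR22}
Bogdan Gheorghe, Daniel~C. Isaksen, Achim Krause, and Nicolas Ricka.
\newblock $\mathbb{C}$-motivic modular forms.
\newblock {\em J. Eur. Math. Soc.}, 24:3597--3628, 2022.

\bibitem{HW}
Jianguo Hong and Xiangjun Wang.
\newblock The secondary periodic element $\beta_{p^2/p^2-1}$ and its applications.
\newblock arXiv:1402.6074, 2014.

\bibitem{HS99}
Mark Hovey and Hal Sadofsky.
\newblock Invertible spectra in the $E(n)$-local stable homotopy category.
\newblock {\em J. London Math. Soc. (2)}, 60:284--302, 1999.

\bibitem{HK99}
David~J. Hunter and Nicholas~J. Kuhn.
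\newblock Mahowaldean families of elements in stable homotopy groups revisited.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 127:237--251, 1999.

\bibitem{Ka81}
Nicholas~M. Katz.
\newblock Crystalline cohomology, {D}ieudonn\'e modules, and {J}acobi sums.
\newblock In {\em Automorphic forms, representation theory and arithmetic (Bombay, 1979)}, pages 165--246. Tata Institute of Fundamental Research, 1981.

\bibitem{Le15}
Marc Levine.
\newblock The {A}dams-{N}ovikov spectral sequence and {V}oevodsky's slice tower.
\newblock {\em Geom. Topol.}, 19:2691--2740, 2015.

\bibitem{Mah77}
Mark Mahowald.
\newblock A new infinite family in ${}_2\pi_*^s$.
\newblock {\em Topology}, 16:249--256, 1977.

\bibitem{Ma70}
J.~Peter May.
\newblock A general algebraic approach to {S}teenrod operations.
\newblock In {\em The {S}teenrod algebra and its applications}, volume 168 of {\em Lecture Notes in Mathematics}, pages 153--231. Springer, 1970.

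\bibitem{MRW77}
Haynes~R. Miller, Douglas~C. Ravenel, and W.~Stephen Wilson.
\newblock Periodic phenomena in the {A}dams-{N}ovikov spectral sequence.
\newblock {\em Ann. of Math. (2)}, 106:469--516, 1977.

\bibitem{Ok75}
Shichir\^o Oka.
\newblock A new family in the stable homotopy groups of spheres.
\newblock {\em Hiroshima Math. J.}, 5:87--114, 1975.

\bibitem{OAI}
{OpenAI}.
\newblock The {K}ervaire invariant problem at the prime three.
\newblock Preprint, \url{https://github.com/openai/math}, 2026.

\bibitem{Ra78}
Douglas~C. Ravenel.
\newblock The non-existence of odd primary {A}rf invariant elements in stable homotopy.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 83:429--443, 1978.

\bibitem{Ra04}
Douglas~C. Ravenel.
\newblock {\em Complex cobordism and stable homotopy groups of spheres}.
\newblock AMS Chelsea Publishing, second edition, 2004.

\bibitem{To68}
Hirosi Toda.
\newblock Extended $p$-th powers of complexes and applications to homotopy theory.
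\newblock {\em Proc. Japan Acad.}, 44:198--203, 1968.

\end{thebibliography}

\end{document}
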